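\documentclass[10pt,a4paper,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\zbar}{{\bar{z}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On reduced Beltrami equations with integrable distortion\\ and lower bounds for their null Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
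\maketitle

\begin{abstract}\noindent
Let $f$ be a nontrivial solution of a reduced Beltrami equation whose distortion $K$ is only locally integrable. We prove that $\log|\Im f_z|$ is locally integrable, with a bound that is linear in $K$ and in the multiplicity $N$. In particular $\Im f_z\neq0$ almost everywhere. This was known for bounded $K$, and it fails for $K$ in weak $L^1$. For bounded $K$ we show that $|\Im f_z|^{-c/(NK)}$ is locally integrable, which is optimal up to the absolute constant $c$, and we find the exact exponent $2/(K-1)$ away from a closed null set. The Wronsky-type theorem for linear Beltrami systems is also extended to integrable distortion.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: Primary 30C62; Secondary 35B60, 35J70.}}

\section{Introduction}

We consider solutions $f\in W^{1,2}_{\loc}(\Omega)$, in a domain $\Omega\subset\C$, of the {\em reduced Beltrami equation}
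\begin{equation}\label{rdc}
f_{\zbar}=\lambda(z)\Im f_z,\qquad |\lambda(z)|<1\quad\text{almost everywhere}.
\end{equation}
Its {\em distortion} is the function $K=(1+|\lambda|)/(1-|\lambda|)$, which we do not assume to be bounded. The reduced equations are exactly those linear Beltrami systems
\begin{equation}\label{gen}
f_{\zbar}=\mu(z)f_z+\nu(z)\overline{f_z},\qquad |\mu|+|\nu|<1,\qquad K=\frac{1+|\mu|+|\nu|}{1-|\mu|-|\nu|},
\end{equation}
that are solved by the identity. Hence \eqref{rdc} always has the {\em trivial solutions}
$$
\cP=\{z\mapsto tz+c:\ t\in\R,\ c\in\C\}.
$$

For bounded $K$, J\"a\"askel\"ainen \cite{J} proved that the null Lagrangian $\Im f_z$ of every other solution is nonzero almost everywhere, as conjectured by Astala, Iwaniec and Martin \cite[Conjecture 6.3.1]{AIM}. We determine how far ellipticity can be relaxed in this theorem, and how small $\Im f_z$ can be. For a nontrivial solution $f$ define the {\em multiplicities}
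$$
N(U)=\sup_{p\in\cP}\#\{z\in U: f(z)=p(z)\},\qquad N(z_0)=\lim_{r\to0}N\bigl(\bD(z_0,r)\bigr).
$$
If $K\in L^1_{\loc}(\Omega)$, then $N(U)$ is finite for all $U\Subset\Omega$, see Lemma \ref{mult}.

\begin{thm}\label{main}
Let $f\in W^{1,2}_{\loc}(\Omega)$ be a nontrivial solution of \eqref{rdc}, where $K\in L^1_{\loc}(\Omega)$. Then
$$
\log|\Im f_z|\in L^1_{\loc}(\Omega),
$$
and in particular $\Im f_z\neq0$ almost everywhere. There is an absolute constant $C$ such that, for every disk $B$ with $3B\Subset\Omega$,
\begin{equation}\label{jensen}
\log\biggl(\frac1{|B|}\int_B|\Im f_z|\biggr)-\frac1{|B|}\int_B\log|\Im f_z|\ \leq\ C\,\frac{N(3B)}{|3B|}\int_{3B}K .
\end{equation}
On the other hand, there is an equation \eqref{rdc} with $K$ locally in weak $L^1$ that has a nontrivial Lipschitz solution vanishing on a disk.
\end{thm}

The earlier results on this question concern bounded distortion. Homeomorphisms of the plane were treated by Giannetti, Iwaniec, Kovalev, Moscariello and Sbordone \cite{GIKMS} when $\|\lambda\|_\infty<1/2$, and then for $\|\lambda\|_\infty<1$ by Alessandrini and Nesi \cite{AN} and by Astala and J\"a\"askel\"ainen \cite{AJ}. The paper \cite{AN} includes a BMO bound for the logarithm under an injectivity hypothesis. After \cite{J}, the strongest result known to us is that of De Philippis, Guerra and Tione \cite{DGT}. For a class of differential inclusions that contains \eqref{rdc} with bounded $K$, they prove a Muckenhoupt property. It gives $|\Im f_z|^{-\varepsilon}\in L^1(U)$ for $U\Subset\Omega$, with an unspecified $\varepsilon>0$.

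Integrable distortion is the natural hypothesis for the ordinary Jacobian $J(z,f)=|f_z|^2-|f_{\zbar}|^2$, by the work of Koskela and Mal\'y \cite{KM} and of Koskela, Onninen and Rajala \cite{KOR}. Their results apply to $f-tz$ for each fixed $t$. We have to control the infimum over all $t$ at each point, because $(1-|\lambda|^2)(\Im f_z)^2=\inf_{t\in\R}J(z,f-tz)$.

Since \eqref{jensen} is linear in both $N$ and $K$, it is also new for uniformly elliptic equations. There it gives the true order of the exponent $\varepsilon$. Where $\Im f_z$ keeps its sign, a different argument gives the exact value.

\begin{thm}\label{bounded}
Let $K>1$ be a constant, let $f\in W^{1,2}_{\loc}(\Omega)$ be a nontrivial solution of \eqref{rdc} with $|\lambda|\leq\frac{K-1}{K+1}$, and let $z_0\in\Omega$.
\begin{enumerate}
\item[\rm(a)] The function $|\Im f_z|^{-q}$ is integrable near $z_0$ for $0<q\leq c/(N(z_0)K)$, where $c>0$ is an absolute constant.
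\item[\rm(b)] We have $N(z_0)=1$ if and only if $\Im f_z$ has constant sign almost everywhere near $z_0$. This holds for all $z_0$ outside a relatively closed set of measure zero. Every such point has a neighbourhood $U$ with
$$
\sup_{\delta>0}\ \delta^{-2/(K-1)}\,\bigl|\{z\in U:|\Im f_z|<\delta\}\bigr|<\infty .
$$
\item[\rm(c)] Both statements are sharp. In {\rm(b)}, $|\Im f_z|^{-2/(K-1)}$ need not be integrable near $z_0$. For every $K>1$ and every integer $N\geq2$ there is a solution with $N(0)=N$ for which $|\Im f_z|^{-36\pi/(NK)}$ is not integrable near $0$.
\end{enumerate}
\end{thm}

For $N(z_0)\geq2$ we thus obtain the order of the best exponent, but not its exact value. The exponent in (b) was recently found by Lu, Yan, Yu and Zhou \cite{LYYZ} for positive solutions of adjoint equations with a smooth diagonal coefficient matrix. This corresponds to purely imaginary $\lambda$, see Remark \ref{adjoint}. Their proof takes convex envelopes in one fixed coordinate, whereas here the principal directions are arbitrary measurable functions.

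From \cite{DGT} we take the idea of combining a rigidity estimate with a multiplicity bound for all the maps $f-p$. The reverse H\"older inequalities of \cite{J} and \cite{DGT} are not available when $K$ is unbounded. Our substitute is a rigidity theorem of Korn type that uses the derivatives of a map only on the set where the map itself is small. On that set the area formula controls the Jacobian, with no loss in $K$. A stopping time argument then estimates the sublevel sets of $|\Im f_z|$.

\medskip

Lastly, we extend the Wronsky-type theorem of \cite{J} to integrable distortion.

\begin{thm}\label{wronsky}
Let $\Phi,\Psi\in W^{1,2}_{\loc}(\Omega)$ solve \eqref{gen}, where $K\in L^1_{\loc}(\Omega)$. If no nontrivial real linear combination of $\Phi$ and $\Psi$ is constant, then
$$
\Im\bigl(\Phi_z\overline{\Psi_z}\bigr)\neq0\qquad\text{almost everywhere in $\Omega$}.
$$
Consequently $\Phi$ and $\Psi$ determine $\mu$ and $\nu$ almost everywhere.
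\end{thm}

Below, $C$ denotes absolute constants, $\bD$ is the unit disk, and $|Dg|=|g_z|+|g_{\zbar}|$. Integrals without a displayed measure are taken with respect to area.

\section{Multiplicity and growth}

Let $K\in L^1_{\loc}(\Omega)$. A solution $g\in W^{1,2}_{\loc}(\Omega)$ of \eqref{gen} satisfies
\begin{equation}\label{dist}
|Dg(z)|^2\leq K(z)J(z,g)\qquad\text{almost everywhere}.
\end{equation}
By the theorem of Iwaniec and \v Sver\'ak \cite{IS}, a nonconstant $g\in W^{1,2}_{\loc}(\Omega)$ satisfying \eqref{dist} is continuous, open, discrete and sense-preserving. Thus its local index $i(z,g)$ is a positive integer at every point. If $D\Subset\Omega$ is a disk and $w\notin g(\partial D)$, the degree $\deg(g,D,w)$ is the sum of the indices at the points of $D\cap g^{-1}(w)$.

Let $\Phi,\Psi$ be as in Theorem \ref{wronsky}, and put
$$
\cF=\{a\Phi+b\Psi+c:\ (a,b)\in\R^2\setminus\{0\},\ c\in\C\}.
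$$
Let $N(U)$ be the supremum over $g\in\cF$ of the number of zeros of $g$ in $U$. For $\Phi(z)=z$ and $\Psi=f$ this agrees with the definition in the introduction. The following degree argument is standard; compare \cite[Section 4.1]{DGT}.

\begin{lem}\label{mult}
Every $z_0\in\Omega$ has a neighbourhood $U$ such that $N(U)\leq i(z_0,g)$ for some $g\in\cF$. Hence $N(V)<\infty$ whenever $V\Subset\Omega$.
\end{lem}

\begin{proof}
Write $g_\theta=\Phi\cos\theta+\Psi\sin\theta$. Given $\theta_0$, choose a disk $D\Subset\Omega$ centred at $z_0$ such that $g_{\theta_0}\neq g_{\theta_0}(z_0)$ on $\overline D\setminus\{z_0\}$. For $(\theta,z)$ close to $(\theta_0,z_0)$,
$$
\deg\bigl(g_\theta,D,g_\theta(z)\bigr)=i(z_0,g_{\theta_0}).
$$
So there is a neighbourhood of $z_0$ in which every $g_\theta$ with $\theta$ near $\theta_0$ takes each value at most $i(z_0,g_{\theta_0})$ times. Cover $[0,2\pi]$ by finitely many such parameter intervals and intersect the corresponding neighbourhoods. The last claim follows by covering $\overline V$.
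\end{proof}

If $g$ takes each value at most $N$ times in an open set $U$, the area formula gives
\begin{equation}\label{area}
\int_U\eta(g)\,J(z,g)\leq N\int_{\C}\eta\qquad\text{for every Borel function $\eta\geq0$}.
\end{equation}

\begin{lem}\label{growth}
Let $B=\bD(z_0,r)$ with $3B\Subset\Omega$, and let $\kappa$ be the mean of $K$ over $3B$. Suppose that $g\in W^{1,2}_{\loc}(\Omega)$ satisfies \eqref{dist} and takes each value at most $N$ times in $3B$. If $R>0$ and $|g|\leq R$ on a subset of $B$ of measure at least $|B|/2$, then
$$
\sup_{2B}|g|\leq R\,e^{CN\kappa}.
$$
\end{lem}

\begin{proof}
Write $\sup_{2B}|g|=Re^L$. We may assume $L>0$. Put $u=\min\{L,\log^+(|g|/R)\}$. By \eqref{dist}, \eqref{area} and the Cauchy--Schwarz inequality,
$$
\int_{3B}|\nabla u|\leq\biggl(\int_{3B}K\biggr)^{1/2}\biggl(\int_{3B\cap\{R<|g|<Re^L\}}\frac{J(z,g)}{|g|^2}\biggr)^{1/2}\leq Cr(\kappa NL)^{1/2}.
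$$
Since $u$ vanishes on half of $B$, the Poincar\'e inequality gives $\int_{3B}u\leq Cr\int_{3B}|\nabla u|$. As $g$ is open, $|g|$ obeys the maximum principle. So $u$ attains the value $L$ on each circle $\gamma_s=\partial\bD(z_0,s)$ with $2r<s<3r$. For almost every such $s$,
$$
L\leq\frac1{2\pi s}\int_{\gamma_s}u\,|dz|+\int_{\gamma_s}|\nabla u|\,|dz|.
$$
Integrating in $s$ we get $rL\leq Cr(\kappa NL)^{1/2}$, that is, $L\leq CN\kappa$.
\end{proof}

\section{Rigidity in measure}

For a Sobolev map $g$ put
$$
\sigma_\pm(g)=|\Im g_z|\pm|g_{\zbar}|.
$$
These quantities do not change when an element of $\cP$ is added to $g$. Note that $\sigma_+(g)$ is the norm of the symmetric gradient of $ig$. The point of the next theorem is that nothing is assumed about it where $|g|\geq A$.

\begin{thm}\label{rigid}
There is an absolute constant $A\geq1$ with the following property. If $g\in W^{1,1}(\bD)$ satisfies
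$$
\bigl|\{|g|\leq1\}\bigr|\geq\frac\pi8\qquad\text{and}\qquad\int_{\{|g|<A\}}\sigma_+(g)\leq\frac1A,
$$
then $|\{|g-p|>1\}|\leq\pi/8$ for some $p\in\cP$.
\end{thm}

Korn--Poincar\'e inequalities with an exceptional set are known for functions with a small jump set, see \cite{CCF}. Our proof follows instead Tartar's method of reducing a Young measure to a point mass by compensated compactness. We identify $\C$ with $\R^2$, and write $X\times Y=X_1Y_2-X_2Y_1$ and $\xi^\perp=(-\xi_2,\xi_1)$. We use the div-curl lemma in the following form, see \cite[Chapters 1 and 5]{E}: if $X_j\rightharpoonup X$ and $Y_j\rightharpoonup Y$ weakly$^*$ in $L^\infty(\bD)$, and $\curl X_j$ and $\curl Y_j$ are bounded in $L^1(\bD)$, then $X_j\times Y_j\rightharpoonup X\times Y$. Indeed, the curls are bounded both in $L^1$ and in $W^{-1,\infty}$, so they are precompact in $H^{-1}_{\loc}$ by Murat's lemma.

\begin{proof}[Proof of Theorem \ref{rigid}]
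Suppose that $g_j$ is a counterexample for $A=j$, $j=1,2,\dots$. It suffices to show that a subsequence converges in measure to an element of $\cP$. After passing to a subsequence there are probability measures $\pi_z$, $z\in\bD$, on the Riemann sphere $\hat\C$ such that
$$
F(g_j)\rightharpoonup\int F\,d\pi_z\quad\text{weakly$^*$ in $L^\infty(\bD)$, for every $F\in C(\hat\C)$}.
$$

\medskip
\noindent{\em Step 1. \; Almost curl-free fields}\nopagebreak

\smallskip
\noindent Let $\psi\in C_0^\infty(\R^2)$, possibly complex-valued. For $g=u+iv$ the chain rule gives
$$
\curl\bigl[(\nabla\psi)(g)\bigr]=\psi_{12}(g)\,(u_x-v_y)+\psi_{22}(g)\,v_x-\psi_{11}(g)\,u_y .
$$
Since $2g_{\zbar}=u_x-v_y+i(v_x+u_y)$ and $2\Im g_z=v_x-u_y$, each of $|u_x-v_y|$, $|v_x|$, $|u_y|$ is at most $2\sigma_+(g)$. For large $j$ the support of $\psi$ lies in $\{|w|<j\}$. Therefore $\curl[(\nabla\psi)(g_j)]\to0$ in $L^1(\bD)$. It follows that $z\mapsto\int\nabla\psi\,d\pi_z$ is curl-free. By the div-curl lemma, any two test functions $\psi,\chi$ satisfy
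$$
\int\nabla\psi\times\nabla\chi\,d\pi_z=\int\nabla\psi\,d\pi_z\times\int\nabla\chi\,d\pi_z\qquad\text{for almost every $z$}.
$$

Take $\psi(w)=e^{i\xi\cdot w}\phi(w/n)$ and $\chi(w)=e^{i\eta\cdot w}\phi(w/n)$, where $\phi\in C_0^\infty$ equals $1$ near the origin. As $n\to\infty$, $\nabla\psi$ converges boundedly to $i\xi e^{i\xi\cdot w}$ on $\C$, and it vanishes at $\infty$. Writing $\hat\pi_z(\xi)=\int_{\C}e^{i\xi\cdot w}d\pi_z(w)$, we obtain for all $\xi,\eta\in\R^2$
\begin{align}
\xi^\perp\cdot\nabla_z\,\hat\pi_z(\xi)&=0\qquad\text{in the sense of distributions},\label{transport}\\
(\xi\times\eta)\bigl(\hat\pi_z(\xi+\eta)-\hat\pi_z(\xi)\hat\pi_z(\eta)\bigr)&=0\qquad\text{for almost every $z$}.\label{character}
\end{align}

\medskip
\noindent{\em Step 2. \; Convergence in measure}\nopagebreak

\smallskip
\noindent Apply \eqref{character} to rational $\xi,\eta$ and use the continuity of $\hat\pi_z$. For almost every $z$ we get $\hat\pi_z(\xi+\eta)=\hat\pi_z(\xi)\hat\pi_z(\eta)$ for all $\xi,\eta$. In particular $\pi_z(\C)=\hat\pi_z(0)$ is $0$ or $1$. In the second case $|\hat\pi_z(\xi)|^2=\hat\pi_z(\xi)\hat\pi_z(-\xi)=1$ for all $\xi$, so $\pi_z$ is the unit mass at a point $g(z)\in\C$.

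Replace $\xi$ by $s\xi$ in \eqref{transport}, divide by $s$ and let $s\to0$. This gives $\xi^\perp\cdot\nabla_z\,\pi_z(\C)=0$ for every $\xi$, so $\pi_z(\C)$ is constant almost everywhere. The constant is not $0$, because $|\{|g_j|\leq1\}|\geq\pi/8$. Hence $\pi_z$ is the unit mass at $g(z)\in\C$ for almost every $z$. This means that $g_j\to g$ in measure.

\medskip
\noindent{\em Step 3. \; The limit is trivial}\nopagebreak

\smallskip
\noindent Fix $h\neq0$. By \eqref{transport} with $\xi=sh^\perp$, $s$ rational, we have
$$
\exp\bigl(is\,h^\perp\cdot(g(z+h)-g(z))\bigr)=1\qquad\text{for almost every $z\in\bD\cap(\bD-h)$}.
$$
Thus $h^\perp\cdot(g(z+h)-g(z))=0$ for almost every such $z$. By Fubini's theorem,
\begin{equation}\label{parallel}
g(z)-g(w)\in\R\,(z-w)
\end{equation}
for almost every $(z,w)\in\bD\times\bD$. Choose $w_1\neq w_2$ such that \eqref{parallel} holds for $(w_1,w_2)$, and also for $(z,w_1)$ and $(z,w_2)$ for almost every $z$. Some $p\in\cP$ agrees with $g$ at $w_1$ and $w_2$. For almost every $z$, the number $g(z)-p(z)$ is then a real multiple of both $z-w_1$ and $z-w_2$. Hence $g=p$ almost everywhere.
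\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a disk $B$ of radius $r$ with $3B\Subset\Omega$. Let $N=N(3B)$ and let $\kappa$ be the mean of $K$ over $3B$, so that $N\kappa\geq1$. Write $\omega=\Im f_z$ and $\sigma_\pm=\sigma_\pm(f)=(1\pm|\lambda|)|\omega|$. Almost everywhere,
\begin{equation}\label{sigma}
|\omega|\leq\sigma_+\leq2|\omega|,\qquad\sigma_+=K\sigma_-,\qquad\sigma_+\sigma_-\leq J(z,f-p)\quad\text{for all $p\in\cP$}.
\end{equation}
We compare both terms on the left of \eqref{jensen} with $\log m$, where
$$
m=\inf\bigl\{\delta>0:\ |\{z\in B:|f-p|\leq\delta r\}|\geq|B|/2\ \text{ for some $p\in\cP$}\bigr\}.
$$
Clearly $m<\infty$. Suppose that $m=0$. Then there are $p_j\in\cP$ with $|f-p_j|\leq1/j$ on half of $B$. Since $f$ is bounded on $B$, the coefficients of the $p_j$ are bounded, and a subsequence converges to some $p\in\cP$. It follows that $f=p$ on half of $B$, which contradicts $N<\infty$. So $m>0$.

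\medskip
\noindent{\em A. \; Upper bound}\nopagebreak

\smallskip
\noindent Choose $p\in\cP$ with $|f-p|\leq2mr$ on half of $B$. By Lemma \ref{growth}, $|f-p|\leq2mre^{CN\kappa}$ on $B$. From \eqref{sigma} and \eqref{area},
$$
\biggl(\frac1{|B|}\int_B|\omega|\biggr)^2\leq\frac1{|B|}\int_BK\cdot\frac1{|B|}\int_BJ(z,f-p)\leq36\,N\kappa\,m^2e^{2CN\kappa}.
$$
Therefore
\begin{equation}\label{upper}
\frac1{|B|}\int_B|\omega|\leq m\,e^{CN\kappa}.
\end{equation}

\medskip
\noindent{\em B. \; Sublevel sets}\nopagebreak

\smallskip
\noindent Let $A$ be the constant of Theorem \ref{rigid} and put $M=2\pi A^3N$. We claim that
\begin{equation}\label{level}
\bigl|\{z\in B:\sigma_+<\delta\}\bigr|\leq\frac{50\pi A}{\delta}\int_{3B\cap\{\sigma_-\leq M\delta\}}\sigma_+,\qquad0<\delta<\frac m2 .
\end{equation}
Fix such a $\delta$. Call a disk $D$ of radius $\rho$ {\em flat} if
$$
\bigl|\{w\in D:|f(w)-p(w)|>\delta\rho\}\bigr|\leq|D|/8\qquad\text{for some $p\in\cP$}.
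$$

\medskip
\noindent{\em Step 1. \; Stopping disks}\nopagebreak

\smallskip
\noindent Let $z\in B$. Then $B\subset\bD(z,2r)\subset3B$ and $|\bD(z,2r)|/8=|B|/2$. So $\bD(z,2r)$ is not flat, since otherwise $m\leq2\delta$.

Suppose in addition that $\sigma_+(z)<\delta$ and that $f$ is approximately differentiable at $z$, as it is almost everywhere. For $p(w)=f(z)+(\Re f_z(z))(w-z)$ the differential of $f-p$ at $z$ has norm $\sigma_+(z)$. Hence all sufficiently small disks centred at $z$ are flat. Halving the radius repeatedly, we find $\rho\leq2r$ such that $D_z=\bD(z,\rho)$ is not flat while $\bD(z,\rho/2)$ is flat.

\medskip
\noindent{\em Step 2. \; Estimate on a stopping disk}\nopagebreak

\smallskip
\noindent Now let $p\in\cP$ be given by the flatness of $\bD(z,\rho/2)$, and set
$$
g(\zeta)=\frac{(f-p)(z+\rho\zeta)}{\delta\rho},\qquad\zeta\in\bD .
$$
Then $|\{|g|\leq1\}|\geq7\pi/32>\pi/8$. Since $D_z$ is not flat, the conclusion of Theorem \ref{rigid} fails for $g$. Hence so does its second hypothesis. In the original variables this says that
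$$
\int_G\sigma_+>\frac{\delta\rho^2}{A},\qquad\text{where }G=\{w\in D_z:|f-p|<A\delta\rho\}.
$$
On the other hand, \eqref{sigma} and \eqref{area} give
$$
\int_{G\cap\{\sigma_->M\delta\}}\sigma_+\leq\frac1{M\delta}\int_GJ(w,f-p)\leq\frac{\pi NA^2\delta^2\rho^2}{M\delta}=\frac{\delta\rho^2}{2A}.
$$
Subtracting, we obtain
\begin{equation}\label{stop}
|D_z|\leq\frac{2\pi A}{\delta}\int_{D_z\cap\{\sigma_-\leq M\delta\}}\sigma_+ .
\end{equation}
By Vitali's covering lemma there are countably many disjoint disks $D_z$ whose fivefold dilates cover almost all of $\{z\in B:\sigma_+<\delta\}$. Summing \eqref{stop} over them proves \eqref{level}.

\medskip
\noindent{\em C. \; Lower bound}\nopagebreak

\smallskip
\noindent Integrate \eqref{level} against $d\delta/\delta$. Points where $\sigma_+=0$ contribute nothing to the right-hand side, and $\sigma_->0$ at almost all other points. With the convention $\log^+(m/0)=\infty$, Tonelli's theorem gives
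\begin{align*}
\int_B\log^+\frac{m}{2\sigma_+}&=\int_0^{m/2}\bigl|\{z\in B:\sigma_+<\delta\}\bigr|\,\frac{d\delta}\delta\\
&\leq50\pi A\int_{3B\cap\{\sigma_+>0\}}\sigma_+\int_{\sigma_-/M}^\infty\frac{d\delta}{\delta^2}\ \leq\ 50\pi AM\int_{3B}K .
\end{align*}
As $\sigma_+\leq2|\omega|$, it follows that $\log|\omega|\in L^1(B)$ and
$$
\frac1{|B|}\int_B\log|\omega|\geq\log\frac m4-CN\kappa .
$$
Together with \eqref{upper} this proves \eqref{jensen}.

\medskip
\noindent{\em D. \; Failure in weak $L^1$}\nopagebreak

\smallskip
\noindent We rotate the familiar radial map that collapses a disk. Let $f=0$ in $\overline\bD$, and $f(z)=i(z-z/|z|)$ for $|z|>1$. This map is Lipschitz, and for $|z|>1$
$$
\Im f_z=1-\frac1{2|z|},\qquad|f_{\zbar}|=\frac1{2|z|}.
$$
Thus $f$ solves \eqref{rdc} with $K=1$ in $\bD$ and $K=|z|/(|z|-1)$ for $|z|>1$. This $K$ is locally in weak $L^1$.
\end{proof}

\begin{rem}\label{adjoint}
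Our results apply to all $L^2_{\loc}$ solutions of planar adjoint equations, whatever their sign. Let
$$
L=(1-\beta)\,\partial_x^2+2\alpha\,\partial_x\partial_y+(1+\beta)\,\partial_y^2,\qquad\lambda=\alpha+i\beta,\quad|\lambda|<1 .
$$
This is the general elliptic operator in non-divergence form with trace $2$, and $K$ is the ratio of its eigenvalues. For real $\omega\in L^2_{\loc}(\Omega)$, the equation $L^*\omega=0$ reads $\omega_{z\zbar}=\Im(\lambda\omega)_{zz}$. Given a disk $D\Subset\Omega$, let $f$ be the Cauchy transform of $\lambda\omega\chi_D$. Then $\omega-\Im f_z$ is harmonic in $D$. After adding a holomorphic function to $f$ we have $\omega=\Im f_z$, and $f$ solves \eqref{rdc} in $D$. So if $K\in L^1_{\loc}(\Omega)$, then either $\omega=0$ or $\log|\omega|\in L^1_{\loc}(\Omega)$. Theorem \ref{bounded} transfers in the same way.
\end{rem}

\section{Principal solutions}

In this section all equations are uniformly elliptic, so their solutions are quasiregular and differentiable almost everywhere. Write
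$$
Q_F(z,w)=\frac{F(z)-F(w)}{z-w},\qquad z\neq w .
$$

\begin{lem}\label{compare}
Let $F$ solve a reduced equation near $\overline{\bD(w,r)}$, and suppose that $\Im Q_F(z,w)>0$ whenever $|z-w|=r$. If $F$ is differentiable at $w$, then $\Im F_z(w)\geq0$.
\end{lem}

\begin{proof}
For real $t$ consider the quasiregular map
$$
z\mapsto F(z)-F(w)-t(z-w)=(z-w)\bigl(Q_F(z,w)-t\bigr).
$$
It winds once around $0$ along the circle, so $w$ is its only zero in the disk. Thus $Q_F(\cdot,w)$ omits $\R$ in the punctured disk, and by connectedness its imaginary part is positive there. Letting $z\to w$ along rays gives $\Im\bigl(F_z(w)+e^{-2i\theta}F_{\zbar}(w)\bigr)\geq0$ for all $\theta$. Now average over $\theta$.
\end{proof}

Let $\cC$ and $\cS$ be the Cauchy and Beurling transforms; recall that $\cS$ is an isometry of $L^2(\C)$. If $\lambda$ has compact support and $\|\lambda\|_\infty<1$, the contraction principle gives a unique $\varphi\in L^2(\C)$ with $\varphi=\lambda(1+\Im\cS\varphi)$. The {\em principal solution}
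$$
h^\lambda=iz+\cC\varphi
$$
solves \eqref{rdc} in $\C$, and near infinity it is holomorphic and equal to $iz+O(1/z)$. Lemma \ref{compare} with large $r$ recovers the known fact that $\Im h^\lambda_z\geq0$ almost everywhere; compare \cite{AJ}.

\begin{thm}\label{principal}
Let $K>1$ be a constant and let $\lambda$ have compact support, with $|\lambda|\leq\frac{K-1}{K+1}$. Put $\sigma_\pm=\sigma_\pm(h^\lambda)$. Then
\begin{equation}\label{trunc}
\int_{\{\sigma_-\leq\delta\}}(\sigma_--\delta)(\sigma_+-\delta)\leq0,\qquad0<\delta<1,
\end{equation}
and $|\{\sigma_-<\delta\}|=O(\delta^{2/(K-1)})$ as $\delta\to0$.
\end{thm}

Inequality \eqref{trunc} is a quasiconvexity inequality for one of Sz\'ekelyhidi's separating functions, see \cite[Section 3]{G}. For gradient maps it goes back to \v Sver\'ak \cite{S}, and its diagonal periodic version is \cite[Lemma 2.1]{LYYZ}. The quasiconvexity of the separating functions in general has been announced in \cite{Ag}. We do not rely on these results, and prove \eqref{trunc} by comparison with a second reduced equation. The passage from \eqref{trunc} to the measure estimate is the same as in \cite[Proposition 2.2]{LYYZ}.

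\begin{proof}
Since $\sigma_-\to1$ at infinity, the set $\{\sigma_-\leq\delta\}$ is bounded. Put $Y=h^\lambda_{\zbar}$ and $a=\Im h^\lambda_z-\delta$. Then $\sigma_\pm-\delta=a\pm|Y|$, so \eqref{trunc} states that $\int_{\{a\leq|Y|\}}(a^2-|Y|^2)\leq0$.

Fix $0<s<1$ and define
$$
\tau=\begin{cases}sY/a&\text{if }a>|Y|,\\ saY/|Y|^2&\text{if }0<a\leq|Y|,\\ 0&\text{if }a\leq0.\end{cases}
$$
This coefficient has compact support and $|\tau|\leq s$. Let $b=(1-\delta)\Im h^\tau_z\geq0$. By the construction of principal solutions, $a=1-\delta+\Im\cS Y$ and $b=1-\delta+\Im\cS(\tau b)$. Hence $a-b=\Im\cS(Y-\tau b)$, and since $\cS$ is an isometry,
\begin{equation}\label{iso}
\int_{\C}P\leq0,\qquad\text{where }P=(a-b)^2-|Y-\tau b|^2 .
\end{equation}
We bound $P$ from below in each of the three cases. If $a>|Y|$, then with $x=b/a$,
$$
P\geq|Y|^2\bigl((1-x)^2-(1-sx)^2\bigr)=(1-s)|Y|^2\bigl((1+s)x^2-2x\bigr)\geq-(1-s)|Y|^2 .
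$$
If $0<a\leq|Y|$, then
$$
P\geq a^2-|Y|^2+(1-s)\bigl((1+s)b^2-2ab\bigr)\geq a^2-|Y|^2-(1-s)|Y|^2 .
$$
If $a\leq0$, then $P\geq a^2-|Y|^2$ because $b\geq0$. So \eqref{iso} gives
$$
\int_{\{a\leq|Y|\}}(a^2-|Y|^2)\leq(1-s)\int_{\C}|Y|^2,
$$
and \eqref{trunc} follows as $s\to1$.

Next let $V(\delta)=\int_{\C}(\delta-\sigma_-)_+^2$, a $C^1$ function on $(0,1)$. Since $\sigma_+\leq K\sigma_-$, on the set $\{\sigma_-\leq\delta\}$ we have
$$
(\delta-\sigma_-)(\delta-\sigma_+)\geq K(\delta-\sigma_-)^2-(K-1)\delta(\delta-\sigma_-).
$$
Thus \eqref{trunc} implies $2KV(\delta)\leq(K-1)\delta V'(\delta)$, and $\delta^{-2K/(K-1)}V(\delta)$ is nondecreasing. Consequently $|\{\sigma_-<\delta\}|\leq\delta^{-2}V(2\delta)=O(\delta^{2/(K-1)})$.
\end{proof}

\section{Proof of Theorem \ref{bounded}}

We again write $\omega=\Im f_z$.

\begin{proof}[Proof of {\rm(a)}]
Choose a disk $U\Subset\Omega$ centred at $z_0$ with $N(U)=N(z_0)$. Let $B$ be a disk with $3B\subset U$, and put $u=\log|\omega|-\log\bigl(|B|^{-1}\int_B|\omega|\bigr)$. Then $\int_Bu_+\leq\int_Be^u=|B|$, so by \eqref{jensen}
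$$
\frac1{|B|}\int_B|u|=\frac1{|B|}\int_B(2u_+-u)\leq2+CN(z_0)K .
$$
Hence the BMO norm of $\log|\omega|$ in a neighbourhood of $z_0$ is at most $CN(z_0)K$. The John--Nirenberg inequality \cite{JN} gives the claim.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Suppose $N(z_0)=1$, and choose $B=\bD(z_0,r)$ with $3B\Subset\Omega$ and $N(3B)=1$. Then $Q_f$ omits $\R$ on the connected set of pairs of distinct points of $3B$. Replacing $f$ by $-f$ if necessary, we have $\Im Q_f>0$ there.

Let $h$ be the principal solution with coefficient $\lambda\chi_{3B}$. On the compact set $\{(z,w):w\in\overline B,\ |z-w|=r\}$ the function $\Im Q_f$ has a positive minimum and $Q_h$ is bounded. So $\Im Q_{f-\varepsilon h}>0$ on this set for some $\varepsilon>0$. Since $f-\varepsilon h$ solves \eqref{rdc} in $3B$, Lemma \ref{compare} yields
$$
\omega\geq\varepsilon\Im h_z\geq\varepsilon\,\sigma_-(h)\geq0\qquad\text{almost everywhere in $B$}.
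$$
Thus $\omega$ has constant sign in $B$, and Theorem \ref{principal} gives the weak-type estimate with $U=B$.

Conversely, suppose that $\omega\geq0$ in a disk $D$ centred at $z_0$. The inequality $|f_{\zbar}|\leq\Im f_z$ is preserved by mollification. Integrating along segments and passing to the limit, we find $\Im Q_f\geq0$ in $D$. Hence $f-p+i\varepsilon z$ is injective in $D$ for all $p\in\cP$ and $\varepsilon>0$. If $f-p$ had two zeros in $D$, both would have positive index, and $f-p+i\varepsilon z$ would also have two zeros for small $\varepsilon$. So $N(D)=1$.

The set $\{z_0:N(z_0)=1\}$ is open by definition. By Theorem \ref{main}, at almost every $z_0$ the map $f$ is differentiable with $|f_{\zbar}(z_0)|<|\omega(z_0)|$. At such a point every $f-p$ has positive Jacobian, and hence index $1$. Then $N(z_0)=1$ by Lemma \ref{mult}.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
The radial stretching $f(z)=iz|z|^{K-1}$ has $\omega=\frac{K+1}2|z|^{K-1}$ and $|f_{\zbar}|=\frac{K-1}2|z|^{K-1}$. This proves the first claim.

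Let $N\geq2$. If $K<9$, the map $f(z)=z^N$ will do, since $2/(N-1)\leq36/(NK)$. If $K\geq9$, put $\varepsilon=9/K$. We look for a solution of the form
$$
f(re^{i\theta})=ir^\alpha e^{i\theta}\bigl(u(\theta)+iv(\theta)\bigr),\qquad\alpha>2/\varepsilon\geq2,
$$
where the real functions $u,v$ satisfy
\begin{equation}\label{ode}
u'=2\alpha a\,u-(\alpha-1)v,\qquad v'=(\alpha b-1)u .
\end{equation}
Here $(a,b)=(x,x^2+\varepsilon)$ with $x=v/u$ when $|v|<|u|$, and $(a,b)=(0,1)$ otherwise. Differentiating in polar coordinates gives
$$
2\omega=\alpha r^{\alpha-1}(1+b)\,u,\qquad2|f_{\zbar}|=\alpha r^{\alpha-1}|u|\sqrt{4a^2+(1-b)^2}.
$$
So $f$ solves a reduced equation whose distortion is the ratio of the eigenvalues of $\left(\begin{smallmatrix}1&a\\a&b\end{smallmatrix}\right)$. This matrix is either the identity, or has determinant $\varepsilon$ and trace at most $3$. The ratio is therefore at most $9/\varepsilon=K$.

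It remains to make $(u,v)$ periodic. Start at $(u,v)=(1,-1)$. While $|x|<1$, the system \eqref{ode} becomes
$$
x'=\alpha\varepsilon-1-x^2>0,\qquad u'/u=(\alpha+1)x .
$$
The first right-hand side is even in $x$ and the second is odd, so the orbit arrives at $(1,1)$. It then rotates with angular speed $\alpha-1$ to $(-1,1)$, the negative of its starting point. The total time is
$$
T(\alpha)=\int_{-1}^1\frac{dx}{\alpha\varepsilon-1-x^2}+\frac{\pi}{2(\alpha-1)} .
$$
Continue the solution by $(u,v)(\theta+T)=-(u,v)(\theta)$. As $\alpha$ runs through $(2/\varepsilon,\infty)$, $T$ decreases continuously from $\infty$ to $0$. Choose $\alpha$ with $T=\pi/(N-1)$. Then $u+iv$ is Lipschitz, $2\pi$-periodic and nonvanishing, and it winds $N-1$ times around the origin.

Thus $f$ is locally Lipschitz and has index $N$ at $0$, and every $f-p$ has degree $N$ on large disks. Hence $N(0)=N(\C)=N$. Finally, $T\geq2/(\alpha\varepsilon)$ gives
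$$
\alpha-1\geq\frac\alpha2\geq\frac{(N-1)K}{9\pi}\geq\frac{NK}{18\pi}.
$$
Since $\omega=O(|z|^{\alpha-1})$, the function $|\omega|^{-q}$ is not integrable near $0$ when $q\geq2/(\alpha-1)$. This includes $q=36\pi/(NK)$.
\end{proof}

\section{Linear families. Proof of Theorem \ref{wronsky}}

For bounded $K$, the proof in \cite{J} passes to the reduced equation for $\Psi\circ\Phi^{-1}$. Our hypothesis gives no evident integral bound for the distortion of that equation, so we use a blow-up instead. We need the theorem of Koskela and Mal\'y \cite{KM}: a nonconstant $W^{1,2}$ map of bounded multiplicity that satisfies \eqref{dist} with $K\in L^1$ has positive Jacobian almost everywhere.

\begin{proof}[Proof of Theorem \ref{wronsky}]
By Lemma \ref{mult} and the result just quoted, $J(z,\Phi)>0$ almost everywhere. Suppose that
$$
E=\bigl\{z\in\Omega:\ J(z,\Phi)>0,\ \Im\bigl(\Phi_z\overline{\Psi_z}\bigr)=0\bigr\}
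$$
has positive measure. On $E$ we have $\Psi_z\in\R\,\Phi_z$. By \eqref{gen}, $D\Psi\in\R\,D\Phi$ almost everywhere on $E$. Let $z_0\in E$ be a density point of $E$ and a Lebesgue point of both $K$ and $D\Phi$. The matrix $\Lambda=D\Phi(z_0)$ is invertible. Let $N<\infty$ be the multiplicity of $\cF$ in a neighbourhood of $z_0$.

\medskip
\noindent{\em Step 1. \; Rescaling}\nopagebreak

\smallskip
\noindent For small $r$ put
$$
K_r(\zeta)=K(z_0+r\zeta),\qquad\Phi_r(\zeta)=\frac{\Phi(z_0+r\zeta)-c_r}{r},
$$
where $c_r$ is the mean of $\Phi$ over $\bD(z_0,r)$. As $r\to0$, we have $K_r\to K(z_0)$ in $L^1(3\bD)$ and $\Phi_r\to\Lambda\zeta$ in $W^{1,1}(\bD)$.

The members of $\cF$ are discrete, so $\Psi(z_0+r\zeta)$ does not lie in the finite-dimensional subspace $\R\Phi_r+\C$ of $C(\overline\bD)$. Subtract a nearest point of this subspace and normalize. We obtain a rescaled member $g_r$ of $\cF$ with
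\begin{equation}\label{normal}
\sup_{\bD}|g_r|=1,\qquad\sup_{\bD}|g_r-t\Phi_r-c|\geq1\quad\text{for all $t\in\R$, $c\in\C$}.
\end{equation}
By \eqref{dist} and \eqref{area},
\begin{equation}\label{equi}
\int_F|Dg_r|\leq\biggl(\pi N\int_FK_r\biggr)^{1/2}\qquad\text{for every measurable $F\subset\bD$}.
\end{equation}
So $g_r$ is bounded in $W^{1,1}(\bD)$, and $g_r\to g$ in $L^1(\bD)$ along some sequence $r\to0$.

\medskip
\noindent{\em Step 2. \; The limit}\nopagebreak

\smallskip
\noindent Let $0<\varepsilon<|\Lambda|/2$. Let $F_r$ be the set of $\zeta\in\bD$ for which $z_0+r\zeta\notin E$ or $|D\Phi_r(\zeta)-\Lambda|>\varepsilon$. Then $|F_r|\to0$, and \eqref{equi} shows that $\int_{F_r}|Dg_r|\to0$. Almost everywhere outside $F_r$, the matrix $Dg_r$ is a real multiple of $D\Phi_r$, and so
$$
\dist(Dg_r,\R\Lambda)\leq\frac{2\varepsilon}{|\Lambda|}\,|Dg_r| .
$$
Since $\varepsilon$ is arbitrary, $\dist(Dg_r,\R\Lambda)\to0$ in $L^1(\bD)$.

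It follows that $G=\Lambda^{-1}g$ satisfies $G_{\bar\zeta}=0$ and $\Im G_\zeta=0$ in the sense of distributions. Hence $G\in\cP$, that is, $g(\zeta)=t\Lambda\zeta+c$ for some $t\in\R$ and $c\in\C$. Then $g_r-t\Phi_r-c\to0$ in $L^1(\bD)$. These maps satisfy \eqref{dist} with $K_r$, and they take each value at most $N$ times in $3\bD$. By Lemma \ref{growth} they tend to zero uniformly on $\bD$. This contradicts \eqref{normal}, so $|E|=0$.

Finally, at almost every point the equations \eqref{gen} for $\Phi$ and $\Psi$ form a linear system for $(\mu,\nu)$ with determinant $2i\Im(\Phi_z\overline{\Psi_z})\neq0$. This gives the uniqueness.
\end{proof}

\end{document}
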